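\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FDR}{\mathrm{FDR}}

\title{Finite-sample discovery of subgroups with positive average effects\\
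in matched observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{gui2026} select subgroups of a matched observational study with finite-sample control of the false discovery rate (FDR) under Rosenbaum's $\Gamma$-sensitivity model. Their guarantee counts a selection as false only if the treatment affects nobody in the subgroup. We prove the same bound when every selected subgroup with a nonpositive \emph{average} effect counts as false. The result holds for every $\Gamma$, every subgroup size and arbitrary potential outcomes. The FDR estimate uses the multiplier $(n-1)\Gamma$ for matched sets of size at most $n$, and this multiplier cannot be lowered. The proof extends their theorem from pointwise skewness to a weaker tail condition, which we verify by a circle argument. For large subgroups, we determine the greatest probability with which any valid procedure can make a selection, and we construct a procedure that attains it.
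\end{abstract}

\section{Introduction}

\subsection{Who benefits on average?}
When a study reports that college pays off for some subgroup, readers take it to mean that the members of that subgroup gain on average. Exact methods for matched studies usually establish less. They reject Fisher's \emph{sharp null}, that no member is affected. A subgroup in which one person gains and everyone else loses is then a true discovery. \citet{gui2026}, henceforth GSR, point out in their analysis of college earnings that one affected matched set makes a whole subgroup nonnull.

The hypothesis that matches the reader's interpretation is Neyman's \emph{weak null}, that the average effect in the subgroup is at most zero. We ask whether the finite-sample guarantee of GSR can be had for this hypothesis without any assumption on the outcomes.

\subsection{Subgroup selection with controlled error}

\paragraph{Sharp nulls.}
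\citet{hsu2015} control the family-wise error rate over data-driven subgroups, and \citet{karmakar2018} control the FDR. \citet{duan2024} allow the analyst to interact with masked data in randomized experiments; they also treat individual-level nulls of nonpositive effect. Theorem~1 of GSR gives interactive subgroup-level FDR control under unmeasured confounding, and it is our starting point.

\paragraph{Weak nulls.}
The sensitivity analyses of \citet{fogarty2020,fogarty2023} for an average effect are asymptotic. Recent finite-sample results for experiments use bounded outcomes \citep{sandoval2026,freidling2026} or binary outcomes \citep{sudijono2026}. We know of no earlier finite-sample FDR guarantee for subgroup average effects with unrestricted outcomes, even in randomized experiments.

\subsection{Adaptive multiple testing}
Like GSR, we estimate the number of false positive signs from the number of negative signs \citep{barber2015,lei2018}. Weak nulls raise three difficulties for this approach.

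\paragraph{Hidden outcomes.}
One unobserved potential outcome can cancel any amount of observed benefit. As in \citet{bahadur1956}, this rules out consistent tests of a single subgroup at small levels. However, such an outcome has a fixed chance of being observed. Across many subgroups, the ones that we see tell us how many we have missed.

\paragraph{Leaking magnitudes.}
Under a sharp null, the absolute difference within a pair is unrelated to the assignment. Under a weak null, it can reveal the assignment. The skewness condition of GSR then fails.

\paragraph{The offset.}
Sign-based procedures cannot make a very small number of selections. Under sharp nulls, GSR reduce this effect by conditional calibration. Under weak nulls, we show that a threshold is unavoidable and find its exact value.

\subsection{Our contributions}
\begin{itemize}
\item[(1)] We extend Theorem~1 of GSR to a tail form of their skewness condition (Theorem~\ref{thm:general}). The tail condition cannot be weakened (Proposition~\ref{prop:necessary}).
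\item[(2)] We give a tuning-free statistic that satisfies the tail condition under the weak null. This yields our main result: finite-sample FDR control for subgroup average effects with arbitrary potential outcomes (Theorem~\ref{thm:weak}). For pairs, the multiplier is $\Gamma$, the same bound that GSR obtain for the sharp null.
\item[(3)] We prove that the multiplier is optimal and bound the power of every valid procedure (Theorem~\ref{thm:lower}). A second statistic, also valid in finite samples, attains this bound as the subgroups grow (Theorem~\ref{thm:optimal}).
\item[(4)] We give a variant for subgroups learned from the unmasked outcomes (Proposition~\ref{prop:learned}).
\end{itemize}
Appendix~\ref{app:related} credits the techniques that we borrow, and Appendix~\ref{app:proofs} contains the proofs.

\section{Problem setup}
Matched set $i\in[I]$ has covariates $x_i$ and $n_i$ units, where $2\le n_i\le n$. Exactly one unit, with index $J_i$, is treated. Unit $(i,j)$ has potential outcomes $t_{ij}$ under treatment and $c_{ij}$ under control. We observe $t_{iJ_i}$ and $(c_{ij})_{j\ne J_i}$. Unless stated otherwise, probabilities are conditional on the matching and on the collection $\cF$ of covariates, unmeasured confounders and potential outcomes.

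The $J_i$ are independent. Their unknown probabilities $\pi_{ij}=\PP(J_i=j)$ obey the model of \citet{rosenbaum1987}:
\begin{equation}\label{eq:sens}
\pi_{ij}\le\Gamma\pi_{ij'}\qquad\text{for all }i,j,j',
\end{equation}
where $\Gamma\ge1$. Throughout,
\[
\kappa_*=(n-1)\Gamma,\qquad q=\frac1{1+\kappa_*},\qquad p=1-q .
\]
Summing \eqref{eq:sens} over the other units of a set gives $\pi_{ij}\ge1/\{1+(n_i-1)\Gamma\}\ge q$.

As in Theorem~1 of GSR, the matched sets are partitioned into subgroups $\fg\in\cG$, and the partition is determined by $\cF$. Section~\ref{sec:learned} allows subgroups that depend on the observed outcomes.

\paragraph{Inferential target.}
The average effect in subgroup $\fg$ is
\[
\Delta_\fg=\frac{\sum_{i\in\fg}\sum_{j}(t_{ij}-c_{ij})}{\sum_{i\in\fg}n_i}.
\]
For a fixed $\alpha\in(0,1)$, we want a selection $\hat\cS$ with
\begin{equation}\label{eq:fdr}
\FDR(\hat\cS):=\EE\left[\frac{\#\{\fg\in\hat\cS:\Delta_\fg\le0\}}{|\hat\cS|\vee1}\right]\le\alpha .
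\end{equation}
A procedure is \emph{valid} if \eqref{eq:fdr} holds for all potential outcomes and all probabilities satisfying \eqref{eq:sens}. The sharp null implies $\Delta_\fg=0$, so a valid procedure also controls the FDR as defined by GSR.

\section{Subgroup selection for average effects}

\subsection{Construction of test statistics}
From the data of each subgroup we compute a sign $L_\fg\in\{-1,0,1\}$, a magnitude $W_\fg\in\RR$ and optional side information $V_\fg$. The analyst will see $V_\fg$ from the start.

\begin{definition}[$\kappa$-bounded tail skewness]\label{def:tail}
Let $\kappa>0$. The statistics of $\fg$ have $\kappa$-bounded tail skewness if, for every $w\in\RR$,
\begin{equation}\label{eq:tail}
\PP(L_\fg=1,\,W_\fg\ge w\mid V_\fg)\le\kappa\,\PP(L_\fg=-1,\,W_\fg\ge w\mid V_\fg).
\end{equation}
\end{definition}
GSR require the corresponding inequality conditionally on the exact value of the magnitude, which implies \eqref{eq:tail}.

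Let $Y_i$ be the treated outcome in set $i$ minus the mean of its control outcomes. Define the positive integers
\[
h=\lceil\kappa_*\rceil+1,\qquad
\ell_i=\left\lfloor\frac{1+\kappa_*}{1+(n_i-1)\Gamma}\right\rfloor,\qquad
u_i=h-(n_i-1)\ell_i .
\]
Writing $y^+=y\vee0$ and $y^-=(-y)\vee0$, we take $V_\fg$ to be constant and set
\begin{equation}\label{eq:stat}
T_\fg=\sum_{i\in\fg}\left(\frac{Y_i^+}{u_i}-\frac{Y_i^-}{\ell_i}\right),\qquad
L_\fg=\operatorname{sgn}(T_\fg),\qquad
W_\fg=T_\fg^++\lceil\kappa_*\rceil\,T_\fg^- .
\end{equation}
For pairs, $T_\fg=\sum_i(Y_i^+/\lceil\Gamma\rceil-Y_i^-)$. For $\Gamma=1$ and sets of size $n$, $T_\fg=\sum_iY_i$. In general, $T_\fg$ resembles the worst-case inverse probability weighted statistic of \citet{fogarty2023}, with integer weights.

\begin{lemma}\label{lem:circle}
If $\Delta_\fg\le0$, the statistics \eqref{eq:stat} have $\kappa_*$-bounded tail skewness.
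\end{lemma}
The proof is in Appendix~\ref{app:circle}. Although the weights are rounded, the constant $\kappa_*$ is not.

\begin{remark}[The role of rounding]
For pairs with $1<\Gamma<2$, the divisor $\lceil\Gamma\rceil=2$ cannot be lowered. Take three pairs with no treatment effect, each having $Y_i=1$ with probability $p$ and $Y_i=-1$ otherwise. Any smaller positive divisor gives $\PP(T_\fg>0)\ge p^3+3p^2q>p$, which violates \eqref{eq:tail}. Section~\ref{sec:attain} removes the cost of rounding for large subgroups.
\end{remark}

\subsection{The subgroup selection procedure}\label{sec:alg}
We adapt the screening procedure of GSR. Its inputs are $\alpha$, a multiplier $\kappa$ and a splitting fraction $\gamma\in(0,1]$. Put $\bar\kappa=\kappa/\gamma$.

\paragraph{Initialization.}
Draw independent $\xi_\fg\sim\mathrm{Bern}(\gamma)$. The initial screened set $\cO_0$ consists of the subgroups with $L_\fg=0$ and those with $(L_\fg,\xi_\fg)=(-1,0)$. Let $P_t$ and $N_t$ count the positive and negative signs outside the screened set $\cO_t$.

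\paragraph{Screening order.}
At step $t$ the analyst's information $\cM_t$ consists of the covariates, all the $V_\fg$, the counts $(P_t,N_t)$, the screening history and the complete data of the subgroups in $\cO_t$. By any rule based on $\cM_t$, the analyst chooses a nondecreasing function $f_{\fg,t}$ for each unscreened subgroup, and an order for breaking ties. The subgroup with the smallest score $f_{\fg,t}(W_\fg)$ is added to $\cO_t$ to form $\cO_{t+1}$. For example, $f_{\fg,t}(w)$ can be $w/\sqrt{|\fg|}$ times a positive weight learned from $\cM_t$.

\paragraph{Stopping rule.}
Let $\tau$ be the first $t\ge0$ with
\begin{equation}\label{eq:stop}
\bar\kappa(1+N_t)\le\alpha P_t .
\end{equation}
Select $\hat\cS=\{\fg\notin\cO_\tau:L_\fg=1\}$, or nothing if no such time exists.

\paragraph{Small pools.}
If $P_0+N_0<\bar\kappa/\alpha$, then \eqref{eq:stop} can never hold, and we use a different rule. If $N_0=0<P_0$, we select all $P_0$ positive subgroups with probability $\beta_{\bar\kappa}(P_0)$. Otherwise we select nothing. Here
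\begin{equation}\label{eq:beta}
\beta_\kappa(k)=\min\left\{1,\ \frac{\alpha k}{\max_{1\le j\le k}\,j\,\{\kappa/(1+\kappa)\}^j}\right\}.
\end{equation}

\subsection{Finite-sample FDR control}

\begin{theorem}\label{thm:general}
Let $\cH_0\subseteq\cG$ be a fixed collection of subgroups whose statistics have $\kappa$-bounded tail skewness. For every screening rule, the procedure of Section~\ref{sec:alg} satisfies
\[
\EE\left[\frac{|\hat\cS\cap\cH_0|}{|\hat\cS|\vee1}\right]\le\alpha .
\]
\end{theorem}
The proof is in Appendix~\ref{app:general}. Taking $\cH_0=\{\fg:\Delta_\fg\le0\}$ and applying Lemma~\ref{lem:circle} gives our main result.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:sens}. Run the procedure with the statistics \eqref{eq:stat}, multiplier $\kappa=(n-1)\Gamma$, any $\gamma$ and any screening rule. Then $\FDR(\hat\cS)\le\alpha$ in the sense of \eqref{eq:fdr}, for all subgroup sizes and all potential outcomes.
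\end{theorem}

No weaker condition on the null law of $(L_\fg,W_\fg)$ would suffice in Theorem~\ref{thm:general}. The next result is proved in Appendix~\ref{app:necessary}.

\begin{proposition}\label{prop:necessary}
Let $\gamma=1$, let $V_\fg$ be constant, and let $Q$ be a law for $(L_\fg,W_\fg)$ that violates \eqref{eq:tail}. There are independent statistics, with law $Q$ on $\cH_0$, and a screening rule for which the conclusion of Theorem~\ref{thm:general} fails.
\end{proposition}

\subsection{Comparison with existing work}

\paragraph{Theorem 1 of GSR is a special case.}
Put their magnitudes and residual signs into $V_\fg$, make our $W_\fg$ constant, and let $f_{\fg,t}$ be their predicted score. Their skewness condition becomes \eqref{eq:tail}. Our selection equals theirs, except that the rule for small pools can add to it.

\paragraph{Their statistics do not cover weak nulls.}
The signs of GSR use the $a$ pairs with the largest $|Y_i|$ in each subgroup. Let all control potential outcomes be zero. Give each subgroup $a$ pairs with effect $2$ and $3a$ pairs with effect $-1$. Every sign is then positive, although $\Delta_\fg=-1/4$. With at least $\bar\kappa/\alpha$ subgroups, all are selected and the FDR in \eqref{eq:fdr} equals one. This does not contradict their theorem, since no sharp null is true.

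\paragraph{The price of the stronger guarantee.}
In Theorem~\ref{thm:weak}, unscreened magnitudes enter only through nondecreasing scores. This restriction is needed. Suppose $\Gamma=1$ and each subgroup is one pair with $Y_i\in\{1,-2\}$. An analyst who could see the magnitudes, or use decreasing scores, could remove the negative signs first and drive the FDR to one. Also, with multiple controls our multiplier is $(n-1)\Gamma$, whereas $\Gamma$ suffices for sharp nulls. We show next that this too is unavoidable.

\section{Optimal power}
In this section every matched set has $n$ units, and we write $\beta=\beta_{\kappa_*}$. Following the usual practice in sensitivity analysis, we bound power in the favorable situation: the true assignment is uniform, but the analyst does not know this.

\subsection{Limits on every valid procedure}

\begin{theorem}\label{thm:lower}
Fix the partition and the potential outcomes.
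\begin{enumerate}
\item[\textup{(a)}] Suppose the statistics of $\fg$ have $\kappa$-bounded tail skewness whenever $\Delta_\fg\le0$ and \eqref{eq:sens} holds. Under uniform assignment, $\PP(L_\fg=1)\le\kappa/\{p(1+\kappa)\}$.
\item[\textup{(b)}] Let $\cG'$ be a collection of $k\ge1$ subgroups that includes all those with $\Delta_\fg>0$, and suppose assignment is uniform within $\cG'$. Every valid procedure $\tilde\cS$ satisfies $\PP(\tilde\cS\ne\varnothing)\le\beta(k)$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:lower}. If $\kappa<\kappa_*$, the bound in (a) is below one however large the subgroup and its effect may be. In this sense the multiplier in Theorem~\ref{thm:weak} is the smallest possible.

\subsection{Statistics that attain the limit}\label{sec:attain}
The statistics \eqref{eq:stat} can lose power, because their weights are rounded and because clearly null subgroups add to $N_t$. We now define signs that use all the information about $\Delta_\fg$ in the limit and discard clearly null subgroups.

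The \emph{type} of a matched set is $\omega=(t,c,\pi)$, where $t,c\in\RR^n$ and $\pi$ is a probability vector satisfying \eqref{eq:sens}. Let $\|\omega\|=\max_j(|t_j|\vee|c_j|)$. If unit $j$ is treated, the \emph{record} $D_j(\omega)\in\RR^n$ lists $t_j$ followed by the control outcomes in increasing order. The norm of a record is its largest absolute entry. For a law $\nu$ on types, define the law of the record and the mean effect by
\[
F_\nu=\int\sum_j\pi_j\,\delta_{D_j(\omega)}\,d\nu,\qquad
\Delta(\nu)=\int\frac1n\sum_j(t_j-c_j)\,d\nu .
\]
The smallest mean effect compatible with a record law $F$ is
\[
\Lambda(F)=\inf\{\Delta(\nu):F_\nu=F\}.
\]
Thus $\Lambda(F)>0$ says that unlimited data would rule out a nonpositive mean effect at the given $\Gamma$.

Let $m=|\fg|$, let $\hat F_\fg$ be the empirical law of the records of $\fg$, and let $M_{(1)}\ge\dots\ge M_{(m)}$ be their norms. Write $d(F,F')$ for the largest difference between two distribution functions on $\RR^n$. With $\inf\varnothing=\infty$, set
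\begin{align*}
\hat\Lambda_\fg(B,\epsilon)&=\inf\bigl\{\Delta(\nu):\ \nu(\|\omega\|\le B)=1,\ d(F_\nu,\hat F_\fg)\le\epsilon\bigr\},\\
\epsilon(m,\delta)&=\sqrt{8\log\{2(m+1)^n\}/m}+\sqrt{\log(1/\delta)/(2m)} .
\end{align*}
Take $\epsilon=\epsilon(m,1/8)$, $\lambda=m^{1/5}$, $r=\lceil3/q\rceil$ and $b=\lceil2\sqrt m\rceil$. If $m<r$, put $L_\fg=0$. Otherwise consider two tests:
\begin{equation}\label{eq:tests}
\begin{aligned}
\text{strict:}&\quad M_{(1)}\le\lambda M_{(r)}\ \text{ and }\ \hat\Lambda_\fg(\lambda M_{(1)},\epsilon)>0,\\
\text{lenient:}&\quad \hat\Lambda_\fg(\lambda M_{(b)},\epsilon/2)>0 .
\end{aligned}
\end{equation}
Put $L_\fg=1$ if the strict test passes, $L_\fg=-1$ if only the lenient test passes, and $L_\fg=0$ if neither passes. Let $W_\fg$ and $V_\fg$ be constant. A negative sign now marks a near miss, such as a promising subgroup spoiled by one extreme record.

\begin{lemma}\label{lem:collar}
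If $\Delta_\fg\le0$, these signs have $\kappa_*$-bounded tail skewness.
\end{lemma}
By Theorem~\ref{thm:general}, the procedure with these signs and $\kappa=\kappa_*$ is valid in finite samples. The assumptions of the next theorem concern only its power.

\begin{theorem}\label{thm:optimal}
Let the number of subgroups be fixed and let all their sizes tend to infinity. Draw the types independently, those of $\fg$ from a fixed law $\nu_\fg$ with $\int\|\omega\|^5d\nu_\fg<\infty$. Put $\cG_+=\{\fg:\Lambda(F_{\nu_\fg})>0\}$, and suppose $k=|\cG_+|\ge1$.
\begin{enumerate}
\item[\textup{(a)}] With the signs defined by \eqref{eq:tests}, $\kappa=\kappa_*$ and $\gamma=1$,
\[
\PP(\hat\cS=\cG_+)\to\beta(k)\qquad\text{and}\qquad\PP(\hat\cS=\varnothing)\to1-\beta(k).
\]
\item[\textup{(b)}] Suppose also that assignment is uniform, and that each $\fg\notin\cG_+$ has either $\Lambda(F_{\nu_\fg})<0$ or no treatment effect at all. Every valid procedure $\tilde\cS$ based on the records of the subgroups satisfies
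\[
\limsup\PP(\tilde\cS\ne\varnothing)\le\beta(k)\qquad\text{and}\qquad
\limsup\EE\left[\frac{|\tilde\cS\setminus\cG_+|}{|\tilde\cS|\vee1}\right]\le\alpha .
\]
\end{enumerate}
\end{theorem}
See Appendices~\ref{app:collar} and~\ref{app:optimal} for the proofs. In the limit, our procedure recovers all of $\cG_+$ as often as any valid procedure can select anything. Recovery with probability tending to one is possible exactly when
\[
\alpha k\ge\max_{1\le j\le k}jp^j .
\]
For pairs at $\alpha=0.1$ and $\Gamma=1,2,3$, this requires $k\ge5,9,13$, respectively. The stopping rule \eqref{eq:stop} alone requires $k\ge10,20,30$.

Theorem~\ref{thm:optimal} is a large-subgroup statement. The radius $\epsilon$ is conservative and $\hat\Lambda_\fg$ involves an optimization over laws, so \eqref{eq:stat} is the practical choice for small subgroups. We make no claim that it is optimal there.

\subsection{Subgroups learned from the outcomes}\label{sec:learned}
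Let $\cC$ be a finite family of possibly overlapping candidate subgroups determined by $\cF$. An example is the family of all leaves of all covariate trees of a given depth. Fix $\delta\in(0,\alpha)$, and let $B$ be the largest absolute outcome observed in the whole study. Call $\fg\in\cC$ \emph{certified} if $\hat\Lambda_\fg\bigl(B,\epsilon(|\fg|,\delta/|\cC|)\bigr)>0$.

\begin{proposition}\label{prop:learned}
Let $\hat\cS$ be a collection of disjoint certified subgroups, chosen from the data in any way. If $\hat\cS$ is always either empty or of size at least $\kappa_*/(\alpha-\delta)$, then $\FDR(\hat\cS)\le\alpha$.
\end{proposition}
The proof is in Appendix~\ref{app:learned}. No masking is needed, and the size of the search enters only through $\log|\cC|$. Here the FDR averages over the choice of subgroups.

\appendix
\section{Additional related work}\label{app:related}

\paragraph{Sign-based FDR control.}
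The proof of Theorem~\ref{thm:general} uses the leave-one-out method of \citet{barber2020}, as do GSR. The splitting step comes from \citet{freestone2024}. \citet{zhang2022} prove finite-sample control under a tail condition with $\kappa=1$ when the thresholds are specified in advance; Theorem~\ref{thm:general} also allows interaction, side information and general $\kappa$. Discarding conservative nulls is an idea of \citet{zhao2019} and \citet{chao2021}. \citet{rajchert2022} show that the offset in \eqref{eq:stop} cannot in general be reduced. Our rule for small pools applies only when \eqref{eq:stop} is unattainable from the outset.

\paragraph{Probability inequalities.}
Lemma~\ref{lem:circle} builds on the circle method of \citet{katona1972}, in a continuous form \citep{dinur2006,filmus2010}. For pairs, the resulting bound $\PP(T_\fg>0)\le p$ is essentially the weighted form of Frankl's theorem on multiply intersecting families \citep{frankl1976,frankl2003}. We need a comparison of the two tails at every threshold. A related inequality says that a positively weighted sum of independent $\mathrm{Bern}(q)$ variables reaches its mean with probability at least $q$ when $q\le1/3$. It was conjectured by \citet{milojevic2026} and proved in \emph{A sharp bound for weighted Bernoulli sums at their means} (arXiv:2612.17934). It concerns a single threshold, and we do not use it. The variance argument in Lemma~\ref{lem:collar} is adapted from \citet{devroye2008}.

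\section{Technical proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:circle}}\label{app:circle}
Let $y_{ij}=t_{ij}-(n_i-1)^{-1}\sum_{j'\ne j}c_{ij'}$. Then $Y_i=y_{iJ_i}$ and
\[
\sum_{i\in\fg}\sum_jy_{ij}=\sum_{i\in\fg}\sum_j(t_{ij}-c_{ij})\le0 .
\]
Note that $h=\lceil1/q\rceil$ and $\pi_{ij}\ge\ell_iq$. In particular $n_i\ell_i\le h$, so $u_i\ge\ell_i\ge1$. We show that, for every $w>0$,
\begin{equation}\label{eq:twotails}
\PP(T_\fg\ge w)\le\kappa_*\,\PP\{T_\fg\le-w/(h-1)\}.
\end{equation}
This is \eqref{eq:tail} for $w>0$. Letting $w\downarrow0$ gives it for $w\le0$.

\paragraph{Step 1: a coupling.}
For each $i$, cut the circle $\RR/\mathbb Z$ into half-open arcs of lengths $\pi_{i1},\dots,\pi_{in_i}$. Let the $U_i$ be independent uniform points on the circle. At position $\theta$, treat the unit of set $i$ whose arc contains $U_i+\theta$, and let $T(\theta)$ be the resulting value of $T_\fg$. For each $\theta$, $T(\theta)$ has the law of $T_\fg$. Put
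\[
G=\{\theta:T(\theta)\ge w\},\qquad H=\{\theta:T(\theta)\le-w/(h-1)\}.
\]
By Fubini's theorem, it suffices to prove $\mathrm{Leb}(G)\le\kappa_*\mathrm{Leb}(H)$ for every value of $(U_i)$.

\paragraph{Step 2: nets.}
Call a set of $h$ points on the circle a \emph{net} if all gaps between consecutive points are at most $q$. Every half-open arc of length $q$ contains a point of a net. Hence the number $N_{ij}$ of net points at which unit $(i,j)$ is treated is at least $\ell_i$. Since $\sum_jN_{ij}=h$, it is also at most $u_i$. Therefore
\[
\sum_{\theta\in\text{net}}T(\theta)=\sum_{i,j}N_{ij}\left(\frac{y_{ij}^+}{u_i}-\frac{y_{ij}^-}{\ell_i}\right)\le\sum_{i,j}y_{ij}\le0 .
\]
It follows that every net that meets $G$ also meets $H$.

\paragraph{Step 3: counting.}
We may assume that $G$ is nonempty, and we place the origin at a point of $G$. Let $s=hq-1\in[0,q)$. The chains
\[
C_x=\{x,x+q,x+2q,\dots\}\cap[0,1),\qquad0\le x<q,
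\]
partition the circle. They are of two kinds.
\begin{itemize}
\item If $x<q-s$, then $C_x$ has $h$ points and its closing gap is $q-s$, so it is a net. Let $\mu\le q-s$ be the measure of the set of such $x$ for which $C_x$ meets $H$. These chains have at most $h-1$ points in $G$. The other chains of this kind miss $G$.
\item If $x\ge q-s$, then $C_x$ has $h-1$ points. The origin lies at distance $x<q$ before its first point and at distance $1-x-(h-2)q\le q$ after its last. Thus $C_x\cup\{0\}$ is a net that meets $G$. Since $0\notin H$, the chain $C_x$ meets $H$ and has at most $h-2$ points in $G$.
\end{itemize}
Integrating over $x$ gives $\mathrm{Leb}(H)\ge\mu+s$ and $\mathrm{Leb}(G)\le(h-1)\mu+(h-2)s$. Finally, $\kappa_*=h-1-s/q$ and $\mu+s\le q$, so
\[
\kappa_*(\mu+s)\ge(h-1)(\mu+s)-s=(h-1)\mu+(h-2)s .
\]
This proves \eqref{eq:twotails}.\qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}
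Condition on all the $V_\fg$, on $\cO_0$, on the data of the subgroups in $\cO_0$, and on any randomness in the screening rule. The subgroups in $\cA=\cG\setminus\cO_0$ remain independent and have signs $\pm1$. Initialization retains a positive sign with probability one and a negative sign with probability $\gamma$. Hence, for $\fg\in\cA\cap\cH_0$,
\begin{equation}\label{eq:upset}
\PP(L_\fg=1,\,W_\fg\in U)\le\bar\kappa\,\PP(L_\fg=-1,\,W_\fg\in U)
\end{equation}
whenever $U=[w,\infty)$. By monotone limits, \eqref{eq:upset} holds for every upward closed $U\subseteq\RR$.

\paragraph{Step 1: small pools.}
Suppose $k=|\cA|<\bar\kappa/\alpha$, and let $j=|\cA\cap\cH_0|$. If $j=0$, no selection is false. Otherwise a selection requires these $j$ signs to be positive, and it has false discovery proportion $j/k$. By \eqref{eq:upset} and \eqref{eq:beta}, the expected proportion is at most $\{\bar\kappa/(1+\bar\kappa)\}^j\beta_{\bar\kappa}(k)\,j/k\le\alpha$. From now on, let $|\cA|\ge\bar\kappa/\alpha$.

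\paragraph{Step 2: protecting one subgroup.}
Fix $\fg\in\cA\cap\cH_0$. In the \emph{$\fg$-protected run}, $\fg$ is never screened out, and it is counted as positive both in $\cM_t$ and in \eqref{eq:stop}. This run depends only on the other subgroups. Let $\tau_\fg$ be its stopping time and $N_\fg$ its negative count at that time.

Let $U_\fg$ be the set of $w$ such that, at every step $t<\tau_\fg$, the score $f_{\fg,t}(w)$ would rank $\fg$ above the subgroup removed at that step. If the run never stops, put $U_\fg=\varnothing$ and $N_\fg=0$. The scores are nondecreasing, so $U_\fg$ is upward closed.

If $L_\fg=1$, induction on $t$ shows that the true run agrees with the protected run until it stops or removes $\fg$. Thus $\fg\in\hat\cS$ exactly when $L_\fg=1$ and $W_\fg\in U_\fg$. In that case $|\hat\cS|\ge\bar\kappa(1+N_\fg)/\alpha$. Since $(U_\fg,N_\fg)$ is independent of $(L_\fg,W_\fg)$, \eqref{eq:upset} gives
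\begin{equation}\label{eq:loo}
\EE\left[\frac{\ind\{\fg\in\hat\cS\}}{|\hat\cS|\vee1}\right]
\le\frac\alpha{\bar\kappa}\,\EE\left[\frac{\ind\{L_\fg=1,\,W_\fg\in U_\fg\}}{1+N_\fg}\right]
\le\alpha\,\EE\left[\frac{\ind\{L_\fg=-1,\,W_\fg\in U_\fg\}}{1+N_\fg}\right].
\end{equation}

\paragraph{Step 3: a common run.}
In the \emph{shifted run}, no subgroup is protected, but the counts are reported as $(P_t+1,N_t-1)$ both in $\cM_t$ and in \eqref{eq:stop}. It is abandoned if no negative sign remains. This run does not depend on $\fg$.

Suppose $L_\fg=-1$ and $W_\fg\in U_\fg$. By induction, the shifted and protected runs report the same counts and remove the same subgroups up to time $\tau_\fg$. The shifted run therefore stops at $\tau_\fg$. At that time it has exactly $1+N_\fg$ unscreened negative subgroups, and $\fg$ is one of them. Consequently,
\[
\sum_{\fg\in\cA\cap\cH_0}\frac{\ind\{L_\fg=-1,\,W_\fg\in U_\fg\}}{1+N_\fg}\le1 .
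\]
Summing \eqref{eq:loo} over $\fg$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:necessary}}\label{app:necessary}
Choose $w$ so that $a=Q(L=1,W\ge w)$ and $a'=Q(L=-1,W\ge w)$ satisfy $a>\kappa a'$. Choose $\rho>0$ with $\kappa a'<\alpha(a+\rho)<a$. Take $K$ nulls with law $Q$, $\lfloor\rho K\rfloor$ nonnulls with sign $1$, and more than $(1+\rho)K/\kappa$ nonnulls with sign $-1$. Give these three classes the scores $2\cdot\ind\{W\ge w\}$, $2$ and $1$, respectively.

The rule \eqref{eq:stop} cannot hold while all the negative nonnulls remain. Thus every null with $W<w$ is removed before stopping. Once the negative nonnulls are gone, $\kappa(1+N_t)/P_t$ converges in probability to $\kappa a'/(a+\rho)<\alpha$ as $K\to\infty$. With probability tending to one, the procedure has stopped by then. Its false discovery proportion therefore converges in probability to $a/(a+\rho)>\alpha$.\qed

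\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Given a subgroup with uniform assignment, \emph{modify} it as follows. In one of its matched sets, mark a unit uniformly at random. Lower that unit's treated potential outcome until $\Delta_\fg\le0$. Give it treatment probability $q$, and give each other unit of the set probability $\Gamma q$. These probabilities sum to one and satisfy \eqref{eq:sens}.

With probability $p$, the marked unit is not treated. Given this event, the lowered outcome is unobserved and, by symmetry, the treated index is uniform. The data then have their original law.

For (a), tail skewness gives $\PP(L_\fg=1)\le\kappa/(1+\kappa)$ in every modified study. Hence $p\,\PP(L_\fg=1)\le\kappa/(1+\kappa)$ in the original study.

For (b), fix $j\in[k]$ and modify independently the subgroups in a $j$-element set $\cJ\subseteq\cG'$. With probability $p^j$, no marked unit is treated. Validity in the modified studies gives
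\[
\alpha\ge p^j\,\EE\left[\frac{|\tilde\cS\cap\cJ|+|\tilde\cS\setminus\cG'|}{|\tilde\cS|\vee1}\right],
\]
where the expectation refers to the original study. Averaged over $\cJ$, the numerator is at least $(j/k)|\tilde\cS|$. Thus $\alpha\ge(jp^j/k)\,\PP(\tilde\cS\ne\varnothing)$ for every $j\le k$.\qed

\subsection{Proof of Lemma~\ref{lem:collar}}\label{app:collar}
We use two standard facts \citep[see][]{blm2013}. The first is the Efron--Stein inequality. If $f$ is a function of independent variables and $f^{(i)}$ is its value after the $i$th is resampled, then $\operatorname{Var}f\le\sum_i\EE[\{(f-f^{(i)})^+\}^2]$. The second is that, if $\bar\nu_\fg$ is the empirical law of the types in $\fg$, then
\begin{equation}\label{eq:band}
\PP\{d(\hat F_\fg,F_{\bar\nu_\fg})>\epsilon(m,\delta)\}\le\delta .
\end{equation}
Indeed, $\EE\hat F_\fg=F_{\bar\nu_\fg}$, and lower orthants pick out at most $(m+1)^n$ subsets of $m$ points. Symmetrization and the maximal inequality for Rademacher sums bound the expected distance by the first term of $\epsilon(m,\delta)$. The bounded differences inequality supplies the second term. These steps need only independence of the records.

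Assume $m\ge r$, since otherwise $L_\fg=0$. Then $2\le b\le m$. Let $\cR$ be the set of assignments that pass the strict test. Let $\cR^+\supseteq\cR$ be the set of assignments at Hamming distance less than $b$ from $\cR$. We may assume that $\cR$ is nonempty.

\paragraph{Step 1: near misses have negative sign.}
Let $J'\in\cR$, and let $J$ differ from $J'$ in at most $b-1$ sets. One of the $b$ largest records under $J$ also occurs under $J'$, so $M_{(b)}(J)\le M_{(1)}(J')$. The two empirical laws are at distance at most $(b-1)/m\le2/\sqrt m\le\epsilon/2$. Every $\nu$ feasible in the lenient test at $J$ is therefore feasible in the strict test at $J'$. Hence $J$ passes the lenient test. It now suffices to prove
\begin{equation}\label{eq:goal}
\PP(\cR)\le\kappa_*\PP(\cR^+\setminus\cR).
\end{equation}

Let $M=\max_{i\in\fg}\|\omega_i\|$. Every potential outcome appears in some record. We can thus choose $(i^*,j^*)$ such that the record $D_{j^*}(\omega_{i^*})$ has norm $M$.

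\paragraph{Step 2: the extreme record excludes $\cR$.}
Suppose no assignment in $\cR$ has $J_{i^*}=j^*$. Condition on the assignments in all other sets. If $\cR$ is still possible, its conditional probability is at most $p$. In that case the choice $J_{i^*}=j^*$, which has probability at least $q$, lies in $\cR^+\setminus\cR$. Since $p/q=\kappa_*$, \eqref{eq:goal} follows.

\paragraph{Step 3: the extreme record is compatible with $\cR$.}
Suppose instead that some assignment in $\cR$ has $J_{i^*}=j^*$. Under it $M_{(1)}=M$, so at least $r$ sets have $\|\omega_i\|\ge M/\lambda$. Each of them independently shows its largest record with probability at least $q$. Therefore
\[
\PP(\lambda M_{(1)}<M)\le p^r\le e^{-3}<1/8 .
\]
If $\lambda M_{(1)}\ge M$ and $d(\hat F_\fg,F_{\bar\nu_\fg})\le\epsilon$, then $\bar\nu_\fg$ is feasible in the strict test. Since $\Delta(\bar\nu_\fg)=\Delta_\fg\le0$, that test fails. With \eqref{eq:band}, we obtain $\PP(\cR)\le1/4$.

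We claim that $\PP(\cR^+)\ge2\PP(\cR)$. This is clear if $\PP(\cR^+)\ge1/2$. Otherwise let $f(J)=\{b-\operatorname{dist}(J,\cR)\}^+$. This function equals $b$ on $\cR$, vanishes outside $\cR^+$, and changes by at most one when a single $J_i$ changes. Writing the variance as half the mean squared difference of two independent copies, and then applying Efron--Stein, we get
\[
\tfrac12b^2\,\PP(\cR)\le b^2\,\PP(\cR)\{1-\PP(\cR^+)\}\le\operatorname{Var}f\le m\,\PP(\cR^+).
\]
The claim follows from $b^2\ge4m$. As $\kappa_*\ge1$, it implies \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}}\label{app:optimal}
Fix a subgroup and write $F=F_{\nu_\fg}$. Each type shows its largest record with probability at least $q$. Hence, for every $\nu$ and every measurable $\varphi\ge0$,
\begin{equation}\label{eq:dominate}
\int\varphi(\|\omega\|)\,d\nu\le q^{-1}\int\varphi(\|D\|)\,dF_\nu .
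\end{equation}

\paragraph{Step 1: compactness.}
Suppose $F_{\nu_l}\to F$ weakly and
\begin{equation}\label{eq:ui}
\lim_{s\to\infty}\limsup_{l\to\infty}\int(\|D\|-s)^+\,dF_{\nu_l}=0 .
\end{equation}
The admissible vectors $\pi$ form a compact set. By \eqref{eq:dominate}, the $\nu_l$ are therefore tight, and $\|\omega\|$ is asymptotically uniformly integrable under them. Along a subsequence, $\nu_l$ converges weakly to some $\nu$ and $\Delta(\nu_l)\to\Delta(\nu)$. Records are continuous in the type, so $F_\nu=F$. Applying this to any subsequence gives $\liminf_l\Delta(\nu_l)\ge\Lambda(F)$. Applying it to a minimizing sequence shows that $\Lambda(F)$ is attained, at $\nu^\circ$ say. By \eqref{eq:dominate}, $\nu^\circ$ has a finite fifth moment.

\paragraph{Step 2: a likely event.}
If all records are zero almost surely, then $\Lambda(F)=0$, a type with zero outcomes is feasible in both tests, and $L_\fg=0$. Otherwise choose $a>0$ with $F(\|D\|\ge a)>0$. With probability tending to one,
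\begin{equation}\label{eq:likely}
d(\hat F_\fg,F)\le\epsilon/4,\qquad M_{(1)}\le a\lambda,\qquad M_{(b)}\ge a .
\end{equation}
The first bound holds because $d(\hat F_\fg,F)=O_P(m^{-1/2})$ \citep{kiefer1961} while $\sqrt m\,\epsilon\to\infty$. The second follows from the fifth moment, and the third from $b=o(m)$. We work on this event, with $m$ large.

\paragraph{Step 3: if $\Lambda(F)>0$, then $L_\fg=1$.}
Since $b\ge r$ for large $m$, \eqref{eq:likely} gives $M_{(1)}\le\lambda M_{(r)}$. Any $\nu$ feasible in the strict test is supported on $\|\omega\|\le a\lambda^2$ and has $d(F_\nu,F)\le2\epsilon$. A union bound over the $n$ coordinates gives $F_\nu(\|D\|>v)\le nF(\|D\|>v)+4n\epsilon$. Integrating over $v\le a\lambda^2$,
\[
\int(\|D\|-s)^+\,dF_\nu\le n\int(\|D\|-s)^+\,dF+4na\lambda^2\epsilon .
\]
Here $\lambda^2\epsilon\to0$, so every sequence of such laws satisfies \eqref{eq:ui}. By Step~1, all of them have $\Delta(\nu)\ge\Lambda(F)/2$ once $m$ is large. The strict test passes.

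\paragraph{Step 4: if $\Lambda(F)\le0$, then $L_\fg=0$.}
In $\nu^\circ$, set all outcomes to zero in the types with $\|\omega\|>a\lambda$. This moves the record law by $O(\lambda^{-5})=O(1/m)$ and the mean effect by $O(\lambda^{-4})=O(m^{-4/5})$. Next mix in, with weight $\epsilon/8$, a type with $t\equiv-1$ and $c\equiv0$. The resulting law $\nu$ is supported on $\|\omega\|\le a\lambda\le\lambda M_{(b)}$, and
\[
d(F_\nu,\hat F_\fg)\le\epsilon/4+\epsilon/8+O(1/m)\le\epsilon/2,\qquad
\Delta(\nu)\le O(m^{-4/5})-\epsilon/8<0 .
\]
It is feasible in both tests, so both fail.

\paragraph{Step 5: conclusion.}
With probability tending to one, $\cG\setminus\cO_0=\cG_+$ and all remaining signs are positive. If $k<\kappa_*/\alpha$, the rule for small pools selects $\cG_+$ with probability $\beta(k)$. Otherwise \eqref{eq:stop} holds at $t=0$. In that case $\beta(k)=1$, because $jp^j\le p+\dots+p^j<\kappa_*$. This proves (a).

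For (b), replace $\nu_\fg$ by the minimizer $\nu^\circ$ in every subgroup with $\Lambda(F_{\nu_\fg})<0$. The joint law of the records is unchanged. By the law of large numbers, all subgroups outside $\cG_+$ now have $\Delta_\fg\le0$ with probability tending to one. Condition on the types. Theorem~\ref{thm:lower}(b) with $\cG'=\cG_+$ gives the first bound, and validity gives the second.\qed

\subsection{Proof of Proposition~\ref{prop:learned}}\label{app:learned}
Let $Z$ be the number of matched sets with $\|\omega_i\|>B$. Order the sets by decreasing $\|\omega_i\|$. If $Z\ge j$, none of the first $j$ sets shows its largest record. Hence $\PP(Z\ge j)\le p^j$ and $\EE Z\le p/q=\kappa_*$.

By \eqref{eq:band}, with probability at least $1-\delta$ every $\fg\in\cC$ satisfies $d(\hat F_\fg,F_{\bar\nu_\fg})\le\epsilon(|\fg|,\delta/|\cC|)$. On this event, a certified subgroup with $\Delta_\fg\le0$ must contain a set with $\|\omega_i\|>B$, since otherwise $\bar\nu_\fg$ would be feasible. The selected subgroups are disjoint, so at most $Z$ of them are false. Therefore
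\[
\FDR(\hat\cS)\le\delta+\frac{\alpha-\delta}{\kappa_*}\,\EE Z\le\alpha .
\]
\qed

\end{document}
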